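\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newcommand{\cx}{\mathbb{C}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\half}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bs}{\backslash}
\newcommand{\FM}{\mathrm{F}M}
\newcommand{\RFM}{\mathrm{RF}M}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\head}[1]{\smallskip\noindent{\bf\boldmath #1 }\nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hfill\rule{2mm}{2.5mm}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\bf Loop erasure and geodesic planes\\ in acylindrical 3-manifolds}
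\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McMullen, Mohammadi and Oh proved that a geodesic plane in the interior of the convex core of a convex cocompact, acylindrical hyperbolic 3-manifold is closed or dense there. We give a short, self-contained proof of this theorem, and of its sharper form for invariant sets of circles. Recurrence of horocycles is obtained by erasing loops on an interval, and the dynamics is reduced to the study of one closed subset of the real line.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper gives an elementary proof of the closed or dense dichotomy for planes in acylindrical hyperbolic 3-manifolds.

\head{Planes and the convex core.}
Let $\Gamma$ be a nonelementary, torsion-free, discrete subgroup of $G=\PSL_2(\cx)$, with limit set $\Lambda\subset S^2=\cx\cup\{\infty\}$ and domain of discontinuity $\Omega$. Let $M=\Gamma\bs\half^3$, and write $M^*$ for the interior of its convex core $\Gamma\bs\hull(\Lambda)$.

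A circle $C\subset S^2$ spans a plane $\hull(C)\subset\half^3$, which projects to a {\em geodesic plane} $P\subset M$. When $P^*=P\cap M^*$ is nonempty, we call it a {\em plane in $M^*$}.

\head{Acylindrical manifolds.}
Throughout the paper, $M$ is {\em convex cocompact and acylindrical}. That is, the manifold $\Gamma\bs(\half^3\cup\Omega)$ is compact, its boundary is incompressible, and each essential cylinder in it can be pushed into the boundary. The case $\Omega=\emptyset$ is allowed.

Our aim is to reprove the following result of McMullen, Mohammadi and Oh \cite[Thm.~1.1]{MMO2}.

\begin{theorem}
\label{thm:main}
Every plane $P^*\subset M^*$ is closed in $M^*$ or dense in $M^*$.
\end{theorem}

The same argument yields their Theorems 1.2 and 1.3, in the following form.

\begin{theorem}
\label{thm:finite}
A nonempty open subset of $M^*$ meets all but finitely many planes $P^*$. Consequently the closed planes form a countable set, and any sequence of distinct planes converges to $M^*$ in the Hausdorff topology.
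\end{theorem}

\head{Invariant sets of circles.}
Let $\cC$ be the space of oriented circles in $S^2$. Let $\cC^*\subset\cC$ be the open set of circles that {\em separate} $\Lambda$, in the sense that both complementary open disks meet $\Lambda$. We also obtain the strong form of the dichotomy \cite[Thm.~1.4]{MMO2}:

\begin{theorem}
\label{thm:circles}
A $\Gamma$-invariant set $E\subset\cC^*$ is either dense in $\cC^*$, or closed and discrete in $\cC^*$.
\end{theorem}

All three results will be derived from one statement. A {\em pencil} based at $\xi\in S^2$ is the set of all oriented circles through $\xi$ with a given tangent direction there. If $\xi=\infty$, it is a full family of parallel lines.

\begin{theorem}
\label{thm:pencil}
Let $X\subset\cC$ be a closed, $\Gamma$-invariant set with an accumulation point in $\cC^*$. Then $X$ contains a pencil based at a point of $\Lambda$.
\end{theorem}

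\head{Remarks.}
\begin{enumerate}
\item For compact $M$, Theorem \ref{thm:main} goes back to Shah \cite{Sh} and Ratner \cite{Ra}. The case of totally geodesic boundary was treated in \cite{MMO1}.

\item The restriction to $M^*$ is needed, as Zhang has shown \cite{Zh}.

\item Benoist and Oh extended the dichotomy to geometrically finite acylindrical manifolds \cite{BO}. We do not treat cusps. Nor do we reprove the results of \cite{MMO2} on cylindrical manifolds, or on the fundamental groups of closed planes.
\end{enumerate}

\head{Comparison with earlier proofs.}
The proof in \cite{MMO2}, whose plan is followed in \cite{BO} and surveyed in \cite{Oh}, has three parts.

First, a quasiconformal conjugacy to a manifold with geodesic boundary, estimates for moduli of annuli, and an inductive choice of `bridges' produce thick Cantor sets in $C\cap\Lambda$. These give a compact set of frames to which horocycles often return. Second, since that set can contain frames whose planes miss $M^*$, such planes are analyzed using the bending lamination and the dynamics of Fuchsian groups. Third, relative minimal sets and the blowup theorems of \cite{MMO1} produce a one-parameter semigroup; a case analysis, and a density theorem for families of circles that sweep out part of $\Lambda$, finish the proof.

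Here the first part is replaced by a compactness argument and a finite construction on an interval. The second part disappears, because the horocycles we construct return to a compact set of frames whose planes all meet $M^*$. The third part is replaced by two applications of one lemma on quadratic polynomials. We quote only three classical facts about Kleinian groups, listed in \S\ref{sec:planes}, and Theorem \ref{thm:main} needs just the first two.

Several ideas are borrowed. The use of polynomial divergence along unipotent orbits is due to Margulis \cite{Mg}. Its combination with thick sets of return times is due to McMullen, Mohammadi and Oh, and Lemma \ref{lem:blowup} is a form of their argument in \cite[\S8]{MMO1}. Theorem \ref{thm:erase} is a finite substitute for their bridges \cite[\S3]{MMO2}. Compact recurrent sets of separating frames appear as a hypothesis in \cite[\S6]{BO}. Theorems \ref{thm:sep} and \ref{thm:min} are known, and are proved here for completeness. What is new is the construction of recurrent sets in \S\ref{sec:recur}, and the reduction to a subset of $\reals$ in \S\ref{sec:lines}.

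\begin{table}[htbp]
\[
\begin{array}{rcl}
H & = & \PSL_2(\reals)\subset G\\
u_t(z) & = & z+t,\quad t\in\reals\\
L_\sigma & = & \text{the oriented circle bounding } \{\Im z>\sigma\}\\
\FM & = & \Gamma\bs G,\ \text{the bundle of frames over } M\\
F^* & = & \{\Gamma g \;:\; g(L_0)\in\cC^*\}\\
\RFM & = & \{\Gamma g \;:\; g(0),\,g(\infty)\in\Lambda\}
\end{array}
\]
\caption{Notation. The $H$-orbits in $F^*$ correspond to the $\Gamma$-orbits in $\cC^*$.}
\end{table}

\head{Outline of the proofs.}
In \S\ref{sec:planes} we deduce Theorems \ref{thm:main} and \ref{thm:finite} from Theorem \ref{thm:pencil}. The point is that the planes of a pencil fill $\half^3$.

In \S\ref{sec:erase} we show that the components of $\Omega$ are uniformly separated, and that the complement of finitely many uniformly separated subsets of $\reals$ contains a thick set. To find it, one walks along the line and, on meeting one of the subsets, jumps to its last point.

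In \S\ref{sec:recur} we apply this construction to the parts of a circle that lie within distance $\eta h$ of the components of $\Omega$ of diameter greater than $h$. Letting $h\to0$ gives a compact recurrent set in the closure of any $H$-orbit in $F^*$.

In \S\ref{sec:lines} we prove Theorem \ref{thm:pencil}. We choose a recurrent frame from which the set $T\subset\reals$ of heights of horizontal lines in $X$ is maximal. Polynomial divergence shows that $T$ has more than one point, and that it is mapped into itself by nontrivial affine maps close to the identity. So $T$ contains an interval, which can be magnified to a pencil.

In \S\ref{sec:dir} we pass from one pencil to all pencils based on $\Lambda$, and obtain Theorem \ref{thm:circles}.

\section{Planes and pencils}
\label{sec:planes}

In this section we fix the background, and reduce the two theorems on planes to Theorem \ref{thm:pencil} and the recurrence theorem of \S\ref{sec:recur}.

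\head{Kleinian groups.}
We use the following standard facts; see \cite{Md} and \cite[\S2]{Oh}, and \cite{Eb} for (C).
\begin{itemize}
\item[(A)] Since $M$ is acylindrical, either $\Omega=\emptyset$ or $\Lambda$ is a Sierpi\'nski curve. In the second case $\Omega$ has infinitely many components, they are Jordan disks with pairwise disjoint closures, and their spherical diameters tend to zero.

\item[(B)] Since $M$ is convex cocompact, $\RFM$ is compact, and the nontrivial elements of $\Gamma$ are loxodromic, with translation lengths bounded away from zero.

\item[(C)] Every $\Gamma$-orbit in $\Lambda$ is dense in $\Lambda$. The pairs of attracting and repelling fixed points of elements of $\Gamma$ are dense in $\Lambda\times\Lambda$.
\end{itemize}

\begin{prop}
\label{prop:sep}
A circle $C\in\cC^*$ is not contained in the closure of any component of $\Omega$. In particular, $C$ meets $\Lambda$.
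\end{prop}

\head{Proof.}
Suppose $C\subset\overline D$ for a component $D$. Then the open Jordan disk $S^2-\overline D$ lies on one side of $C$. Its closure contains $\Lambda$, so the other side misses $\Lambda$.
\qed

\head{The view from a frame.}
Given a frame $x=\Gamma g$ and a $\Gamma$-invariant set $X$ of points or circles, we put $X_x=g^{-1}(X)$. This defines $\Lambda_x$ and $\Omega_x$, for example, and we have
\[
X_{xf}=f^{-1}(X_x)\quad\text{for all } f\in G.
\]
If $X\subset\cC$ is closed, then
\begin{equation}
\label{eq:limit}
x_n\to x,\quad C_n\in X_{x_n}\quad\text{and}\quad C_n\to C\quad\text{imply}\quad C\in X_x.
\end{equation}
From now on, distances and diameters are Euclidean unless stated otherwise.

\head{Proof of Theorem \ref{thm:main}.}
A plane through an interior point of $\hull(\Lambda)$ has limit points on both sides. Hence $P^*$ comes from a circle $C\in\cC^*$. For the same reason, the circles whose planes meet a given compact subset of the interior of $\hull(\Lambda)$ form a compact subset of $\cC^*$.

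If $\Gamma C$ has no accumulation point in $\cC^*$, it follows that the lifts of $P$ are locally finite in the interior of $\hull(\Lambda)$. Thus $P^*$ is closed in $M^*$.

Otherwise $\overline{\Gamma C}$ contains a pencil, by Theorem \ref{thm:pencil}. The planes of a pencil fill $\half^3$, so $P$ is dense in $M$ and $P^*$ is dense in $M^*$.
\qed

\head{Proof of Theorem \ref{thm:finite}.}
Let $B\subset M^*$ be open and nonempty, and let $X\subset\cC$ consist of the circles whose planes in $M$ miss $B$. This set is closed and $\Gamma$-invariant, and contains no pencil. So it has no accumulation point in $\cC^*$. By Theorem \ref{thm:recur} below, one compact subset of $\cC^*$ meets every $\Gamma$-orbit in $\cC^*$. Thus $X\cap\cC^*$ consists of finitely many orbits.

This proves the first assertion, and with it the Hausdorff convergence. A closed plane has measure zero, so it misses some member of a countable base for $M^*$; countability follows.
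\qed

\section{Separation and loop erasure}
\label{sec:erase}

In this section we prove two statements about sets that are far apart relative to their size. The first concerns the components of $\Omega$.

\begin{theorem}
\label{thm:sep}
There is a $\delta\in(0,1]$ such that
\[
\dist(D,D')\ge\delta\min(\diam D,\diam D')
\]
whenever $\infty\in\Lambda_x$ and $D\ne D'$ are components of $\Omega_x$.
\end{theorem}

For the second, let us call $K\subset\reals$ {\em $k$-thick} if for all $t\in K$ and $r>0$ there is a $t'\in K$ with $r\le|t'-t|\le kr$. (The term in \cite{MMO2} is {\em globally} $k$-thick.)

\begin{theorem}
\label{thm:erase}
Let $\eta>0$, and let $A_1,\dots,A_m\subset\reals$ be disjoint, nonempty compact sets with
\[
\dist(A_i,A_j)\ge\eta\min(\diam A_i,\diam A_j)\quad\text{for } i\ne j.
\]
Then $\bigcup A_i$ can be covered by finitely many disjoint closed intervals, each with both endpoints in a single $A_i$, such that the complement $K$ of these intervals is $k$-thick for $k=2+2/\eta$.
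\end{theorem}

\head{Magnification.}
Theorem \ref{thm:sep} is the uniform relative separation of peripheral circles. We follow the usual argument, as given by Bonk for hyperbolic groups \cite{Bo}.

\head{Proof of Theorem \ref{thm:sep}.}
The minimum is finite, since at most one component has $\infty$ in its closure, and the inequality is invariant under similarities. So if no $\delta$ works, there are frames $x_n=\Gamma g_n$ with $\infty\in\Lambda_{x_n}$, and components $D_n\ne D_n'$ of $\Omega_{x_n}$ of diameter at least $1$, such that
\[
0\in\partial D_n\quad\text{and}\quad\dist(0,D_n')\to0.
\]
Then $x_n\in\RFM$, so after passing to a subsequence we can choose the $g_n$ to converge to some $g\in G$. The components $g_n(D_n)$ and $g_n(D_n')$ of $\Omega$ now have spherical diameters bounded below. By (A), both are independent of $n$ along a further subsequence. These two distinct components have $g(0)$ in their closures, contrary to (A).
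\qed

\head{Erasing loops.}
If each $A_i$ is collapsed to a point, the line becomes a path with loops. The next proof erases them in the order in which they begin.

\head{Proof of Theorem \ref{thm:erase}.}
Let $t$ be the least point of $\bigcup A_i$ not yet covered. If $t\in A_i$, add the interval $[t,\max A_i]$, which may be a point, and repeat. The least point exists as long as any point is uncovered, because the previous right endpoint is the maximum of one set and has positive distance from the others.

No index $i$ is used twice, so the process stops. Moreover, any two of the intervals have their endpoints in different sets $A_i$, and therefore satisfy
\begin{equation}
\label{eq:gaps}
\dist(I,I')\ge\eta\min(|I|,|I'|).
\end{equation}

Now suppose thickness fails for some $t\in K$ and $r>0$. By connectedness, $[t-kr,t-r]$ lies in one of our intervals $I$, and $[t+r,t+kr]$ lies in one of our intervals $I'$. They are distinct, since neither contains $t$. Then (\ref{eq:gaps}) gives $2r\ge\eta(k-1)r=(2+\eta)r$, which is false.
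\qed

\section{Recurrence away from the boundary}
\label{sec:recur}

In this section we find horocycles that return, at every scale, to a compact subset of $F^*$.

Fix $\eta=\delta/4$ and $k=2+2/\eta$, with $\delta$ as in Theorem \ref{thm:sep}. We say a set $Y\subset\FM$ is {\em recurrent} if for all $y\in Y$ and $r>0$, there is a $t$ with
\[
r\le|t|\le kr\quad\text{and}\quad yu_t\in Y.
\]
Since the range of $t$ is compact, the closure of a recurrent set is recurrent.

\begin{theorem}
\label{thm:recur}
There is a compact set $Q\subset F^*$ with the following property. For each $x\in F^*$, the orbit $xH$ meets $Q$, and $\overline{xH}\cap Q$ contains a nonempty compact recurrent set.
\end{theorem}

\head{The set $Q$.}
Let $Q$ consist of the frames $x$ such that $\infty\in\Lambda_x$, and
\begin{center}
{\em every component of $\Omega_x$ that meets the disk $|z|<\eta$ has diameter at most $1$.}
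\end{center}

\begin{prop}
\label{prop:Q}
The set $Q$ is compact and contained in $F^*$. If $x\in Q$ and $|\sigma|<\eta$, then $L_\sigma$ contains a finite point of $\Lambda_x$.
\end{prop}

\head{Proof.}
The displayed condition fails exactly when $\Omega_x$ contains a compact path of diameter greater than $1$ that meets the disk $|z|<\eta$. Such a path persists for nearby frames, so $Q$ is closed.

For $x\in Q$, the set $\Lambda_x$ contains $\infty$ and a point $z_0$ with $|z_0|\le1$. Thus the translation $z\mapsto z+z_0$ moves $x$ into $\RFM$, and $Q$ is compact by (B).

Finally, $\Omega_x$ contains no unbounded connected set that meets the disk $|z|<\eta$. This excludes the half-planes bounded by $\reals$, as well as the lines $\Im z=\sigma$ with $|\sigma|<\eta$.
\qed

\head{Proof of Theorem \ref{thm:recur}.}
Let $x\in F^*$. By Proposition \ref{prop:sep}, we can move $x$ along its $H$-orbit so that $\infty\in\Lambda_x$. Below, {\em component} means component of $\Omega_x$.

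The components have disjoint closures, and no closure contains $\reals$. So there are real numbers $a<b$ that do not lie in the closure of the same component. Since the spherical diameters in (A) tend to zero, we can fix $\epsilon\in(0,(b-a)/4)$ such that
\begin{equation}
\label{eq:ends}
\text{no component comes within $2\epsilon$ of both $a$ and $b$.}
\end{equation}

\head{A fixed scale.}
Let $0<h<\epsilon$. For each component $D$ with $\diam D>h$, put
\[
A_D=\{t\in[a,b] \;:\; \dist(t,D)\le\eta h\}.
\]
Suppose two of these compact sets, $A_D$ and $A_{D'}$, are nonempty, and let $\rho=\min(\diam D,\diam D')>h$. By Theorem \ref{thm:sep},
\[
\dist(A_D,A_{D'})\ge4\eta\rho-2\eta h\ge2\eta\rho,
\]
while
\[
\min(\diam A_D,\diam A_{D'})\le\rho+2\eta h\le2\rho.
\]
Thus only finitely many $A_D$ are nonempty, and Theorem \ref{thm:erase} applies to them. It gives a $k$-thick set $K_h\subset\reals$ disjoint from every $A_D$.

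We claim that
\begin{equation}
\label{eq:middle}
K_h\cap[a+\epsilon,b-\epsilon]\ne\emptyset.
\end{equation}
Otherwise $[a+\epsilon,b-\epsilon]$ lies in an interval with both endpoints in one set $A_D\subset[a,b]$. Then $D$ comes within $\epsilon+\eta h<2\epsilon$ of both $a$ and $b$, contrary to (\ref{eq:ends}).

Now let $x(t,h)\in xH$ be the frame obtained by multiplying $x$ on the right by the map $z\mapsto t+hz$. A component that comes within $\eta h$ of a point of $K_h\cap[a,b]$ has diameter at most $h$. In other words,
\begin{equation}
\label{eq:inQ}
x(t,h)\in Q\quad\text{for all } t\in K_h\cap[a,b].
\end{equation}
In particular, $xH$ meets $Q$.

\head{Passage to the limit.}
Let $Y$ be the set of all limits $y=\lim x(t_n,h_n)$, where $h_n\to0$, $t_n\in K_{h_n}$, and $t_n$ converges to a point of $(a,b)$. By (\ref{eq:middle}), (\ref{eq:inQ}) and compactness of $Q$, it is a nonempty subset of $\overline{xH}\cap Q$.

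Given such a $y$ and $r>0$, thickness provides $\tau_n$ with $r\le|\tau_n|\le kr$ and $t_n+h_n\tau_n\in K_{h_n}$. Pass to a subsequence with $\tau_n\to\tau$. Then
\[
yu_\tau=\lim x(t_n,h_n)u_{\tau_n}=\lim x(t_n+h_n\tau_n,h_n)\in Y.
\]
So $Y$ is recurrent, and its closure is the required set.
\qed

\section{Parallel lines}
\label{sec:lines}

In this section we prove Theorem \ref{thm:pencil}. Let $X\subset\cC$ be closed and $\Gamma$-invariant, with an accumulation point in $\cC^*$. For each frame $x$, consider the closed set
\[
T_x=\{\sigma\in\reals \;:\; L_\sigma\in X_x\},
\]
and note that $T_{xu_t}=T_x$. The main step is:

\begin{theorem}
\label{thm:strip}
For some $y\in Q$, the set $T_y\cap(-\eta,\eta)$ contains an open interval.
\end{theorem}

\head{Circles and polynomials.}
For a real polynomial $p(t)=\alpha t^2+\beta t+\gamma$ with $4\alpha\gamma<1+\beta^2$, let $C(p)$ be the oriented circle bounding the region
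\[
\Im z>\alpha|z|^2+\beta\Re z+\gamma.
\]
The coefficients of $p$ are coordinates on an open subset of $\cC$, and the constant polynomial $\sigma$ corresponds to $L_\sigma$. In these coordinates, horizontal translation is given by
\begin{equation}
\label{eq:shift}
u_t^{-1}(C(p))=C(p(t+\cdot)).
\end{equation}
Convergence of polynomials will mean convergence of their coefficients.

\begin{lemma}
\label{lem:blowup}
Let $y_n$ be a sequence in a compact recurrent set $Y$. Let $p_n:\reals\to\reals^m$ be nonconstant polynomials of degree at most $2$ with $p_n\to0$, and let $\epsilon>0$. Then, along a subsequence, there are $t_n\in\reals$ such that $y_nu_{t_n}$ converges to a point of $Y$, and $p_n(t_n+\cdot)$ converges to a constant $v$ with $0<|v|\le\epsilon$.
\end{lemma}

\head{Proof.}
For large $n$, choose $R_n$ so that the maximum of $|p_n|$ on $[-R_n,R_n]$ is $\epsilon$. Then $R_n\to\infty$. Along a subsequence, $p_n(R_nt)$ converges to a polynomial $p(t)$, and the maximum of $|p|$ on $[-1,1]$ is $\epsilon$.

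Choose $r\in(0,1/k)$ so that $p$ has no zero with $r\le|t|\le kr$. By recurrence, there are $t_n$ with $rR_n\le|t_n|\le krR_n$ and $y_nu_{t_n}\in Y$. We may assume that $y_nu_{t_n}$ converges and that $t_n/R_n\to\tau$. For each fixed $t$ we have $(t_n+t)/R_n\to\tau$, and hence $p_n(t_n+t)\to p(\tau)$. Take $v=p(\tau)$.
\qed

\head{A maximal set of lines.}
The accumulation points of $X$ form a closed, $\Gamma$-invariant set. Hence the frames $x$ for which $L_0$ is an accumulation point of $X_x$ form a closed, $H$-invariant set, and by hypothesis it meets $F^*$. By Theorem \ref{thm:recur}, it contains a nonempty compact recurrent set $W\subset Q$. Note that $0\in T_w$ for all $w\in W$.

By (\ref{eq:limit}) and Fatou's lemma, the function
\[
w\mapsto\int_\reals\dist(\sigma,T_w)\,e^{-|\sigma|}\,d\sigma
\]
is lower semicontinuous on $W$. Let $T$ be the set $T_w$ at a point where it is least. Then no $T_w$ with $w\in W$ properly contains $T$, so we can define
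\[
Y=\{w\in W \;:\; T_w\supset T\}=\{w\in W \;:\; T_w=T\}.
\]
The set $Y$ is compact by (\ref{eq:limit}), and recurrent because $T_{wu_t}=T_w$. Combining (\ref{eq:limit}) and (\ref{eq:shift}), we obtain the principle that drives the proof:
\begin{equation}
\label{eq:key}
\begin{array}{c}
\text{\em If $C(p_n)\in X_{y_n}$, if $y_nu_{t_n}$ converges to a point of $Y$,}\\
\text{\em and if $p_n(t_n+\cdot)$ converges to a constant $\sigma$, then $\sigma\in T$.}
\end{array}
\end{equation}

\begin{lemma}
\label{lem:two}
The point $0$ is not isolated in $T$.
\end{lemma}

\head{Proof.}
Fix $y\in Y$. Since $L_0$ is an accumulation point of $X_y$, there are nonzero polynomials $p_n\to0$ with $C(p_n)\in X_y$. If infinitely many are constant, these constants lie in $T$ and we are done. Otherwise, Lemma \ref{lem:blowup} and (\ref{eq:key}) give, for each $\epsilon>0$, a point $v\in T$ with $0<|v|\le\epsilon$.
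\qed

\head{Affine symmetries.}
Next we compare the lines seen at two nearby points of the same horocycle.

\begin{lemma}
\label{lem:affine}
There are arbitrarily small $(\mu,\lambda)\ne(0,0)$ in $\reals^2$ such that the map $\sigma\mapsto\sigma+\mu+\lambda\sigma$ sends $T$ into itself.
\end{lemma}

\head{Proof.}
Since $Y$ is compact and recurrent, it contains a convergent sequence $y_n$ with $y_{n+1}=y_nu_{s_n}$ and $|s_n|\ge1$. Write $y_n=y_{n+1}g_n$, where
\[
g_n=\begin{pmatrix}a_n&b_n\\c_n&d_n\end{pmatrix}\to\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
For large $n$, the element $u_{s_n}g_n$ is nontrivial and fixes the frame $y_n$, so it is conjugate to a nontrivial element of $\Gamma$. If $c_n=0$, it is an affine map of $\cx$ whose derivative is close to $1$, contrary to (B). Thus $c_n\ne0$ for large $n$.

Let $\sigma\in T$. Since $L_\sigma\in X_{y_{n+1}}$, we have $g_n^{-1}(L_\sigma)\in X_{y_n}$. This circle bounds the region
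\[
\Im\bigl[(a_nz+b_n)\overline{(c_nz+d_n)}\bigr]-\sigma|c_nz+d_n|^2>0.
\]
The left side is a real linear combination of $|z|^2$, $\Re z$, $1$ and $\Im z$, in which the coefficient $\kappa_n(\sigma)$ of $\Im z$ tends to $1$. Restricting to real $z$ to read off the other terms, we find that for large $n$,
\[
g_n^{-1}(L_\sigma)=C\!\left(\frac{\sigma+p_n+\sigma q_n}{\kappa_n(\sigma)}\right),
\]
where
\[
p_n(t)=-\Im\bigl[(a_nt+b_n)\overline{(c_nt+d_n)}\bigr]
\quad\text{and}\quad
q_n(t)=|c_nt+d_n|^2-1.
\]

The pair $(p_n,q_n)$ does not depend on $\sigma$. It tends to zero, and it is nonconstant because $c_n\ne0$. Given $\epsilon>0$, apply Lemma \ref{lem:blowup} to this pair, and let $(\mu,\lambda)$ be the limiting constant; it is nonzero, of norm at most $\epsilon$. By (\ref{eq:key}), we have $\sigma+\mu+\lambda\sigma\in T$ for every $\sigma\in T$.
\qed

\head{Proof of Theorem \ref{thm:strip}.}
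By Lemma \ref{lem:affine}, there are nonzero affine functions $v_n\to0$ such that $\id+v_n$ sends $T$ into itself. After passing to a subsequence, $v_n/\|v_n\|$ converges to a nonzero affine function $v$, where $\|\cdot\|$ is the norm of the coefficients.

Since $v$ has at most one zero, Lemma \ref{lem:two} provides a point $\sigma_0\in T\cap(-\eta,\eta)$ with $v(\sigma_0)\ne0$. Say $v(\sigma_0)>0$; the other case is symmetric. Choose $\sigma_1\in(\sigma_0,\eta)$ so that $v>0$ on $I=[\sigma_0,\sigma_1]$.

For large $n$ we have $v_n>0$ on $I$. So the iterates of $\sigma_0$ under $\id+v_n$, which lie in $T$, cross $I$ in steps of size $O(\|v_n\|)$. As $T$ is closed, it contains $I$. Any $y\in Y$ is then as required.
\qed

\head{Proof of Theorem \ref{thm:pencil}.}
Take $y$ as in Theorem \ref{thm:strip}, and let $\sigma\in(-\eta,\eta)$ be an interior point of $T_y$. By Proposition \ref{prop:Q}, there is a finite point $z_0\in\Lambda_y$ with $\Im z_0=\sigma$. For $h>0$, let $y_h$ be the frame obtained by multiplying $y$ on the right by $z\mapsto z_0+hz$. Then
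\[
y_h\in\RFM\quad\text{and}\quad T_{y_h}=(T_y-\sigma)/h.
\]
As $h\to0$, the frames $y_h$ accumulate at some $x=\Gamma g\in\RFM$, and $T_x=\reals$ by (\ref{eq:limit}). Thus $X$ contains the pencil $\{g(L_s) : s\in\reals\}$, which is based at $g(\infty)\in\Lambda$.
\qed

The proofs of Theorems \ref{thm:main} and \ref{thm:finite} are now complete.

\section{Directions on the limit set}
\label{sec:dir}

In this last section we deduce Theorem \ref{thm:circles}. Let $S\Lambda$ be the compact space of oriented tangent directions to $S^2$ at points of $\Lambda$. We need:

\begin{theorem}
\label{thm:min}
The only nonempty, closed, $\Gamma$-invariant subset of $S\Lambda$ is $S\Lambda$ itself.
\end{theorem}

This is a special case of a theorem of Guivarc'h and Raugi \cite[Thm.~2]{GR}; see also \cite{Fe}. We give a direct proof by the holonomy method of Brin \cite{Br}.

\head{Parallel transport.}
For $q\in S^2$, a M\"obius map sending $q$ to $\infty$ makes $S^2-\{q\}$ into a Euclidean plane. We call the resulting parallel transport of directions {\em $q$-transport}. It is independent of the map chosen, and varies continuously with $q$.

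\head{Proof of Theorem \ref{thm:min}.}
Let $Z$ be such a subset. By (C), its fiber $Z_\xi$ over each $\xi\in\Lambda$ is nonempty.

We claim that $q$-transport sends $Z_\xi$ into $Z_p$ whenever $\xi,p,q\in\Lambda$ are distinct. Since $Z$ is closed, by (C) it suffices to treat the case where $p$ and $q$ are the attracting and repelling fixed points of some $\gamma\in\Gamma$. Choose coordinates with $p=0$, $q=\infty$ and $\gamma(z)=\lambda z$, and let $n\to\infty$ along a sequence with $(\lambda/|\lambda|)^n\to1$. Then $\gamma^n$ carries each direction at $\xi$ toward the parallel direction at $p$, which proves the claim.

Now choose coordinates in which a given point of $\Lambda$ is $0$, and $\infty\in\Lambda$. Let $q,q'\in\Lambda-\{0,\infty\}$. The map $1/(z-q)$ has derivative $-1/q^2$ at $0$, and derivative $1$ at $\infty$ in the coordinate $1/z$. So $q$-transport from $0$ to $\infty$, followed by $q'$-transport back to $0$, is the rotation through $2\arg(q'/q)$. By the claim, this rotation and its inverse preserve $Z_0$.

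By (A), the set $\Lambda-\{0,\infty\}$ contains a Jordan curve, and $\arg q$ takes infinitely many values on it. Thus the closed, nonempty set $Z_0$ is invariant under infinitely many rotations, so it is the whole circle of directions.
\qed

\head{Proof of Theorem \ref{thm:circles}.}
If $E$ has no accumulation point in $\cC^*$, it is closed and discrete there. Otherwise, let $Z\subset S\Lambda$ be the set of directions whose pencils are contained in the closure $\overline E$ of $E$ in $\cC$. It is closed and $\Gamma$-invariant, and it is nonempty by Theorem \ref{thm:pencil}. So $Z=S\Lambda$, and $\overline E$ contains every circle that meets $\Lambda$. By Proposition \ref{prop:sep}, it contains $\cC^*$.
\qed

\end{document}
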